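\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}

\title{The sticky-particle limit of the inelastic Boltzmann equation for planar flows of hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the hydrodynamic limit of the Boltzmann equation for inelastic hard spheres with a fixed restitution coefficient, for planar flows with velocities in $\R^d$. For data of any size, and past the formation of caustics and delta shocks, the density converges at an algebraic rate to the sticky solution of the pressureless gas system, and the gas becomes monokinetic. A limit of this kind was known for one-dimensional velocities, where collisions decrease every convex moment. We replace that property, which fails for spheres, by a maximum principle for a congestion potential, proved by duality. The kinetic result applies to solutions for as long as they exist. We also prove convergence of the density for the associated stochastic particle system, which is always globally defined.
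\end{abstract}

\section{Introduction}

We consider planar flows of a granular gas, described by the inelastic Boltzmann equation
\begin{equation}\label{B}
\partial_t f+v_1\partial_x f=\frac1\eps Q(f,f),\qquad (t,x,v)\in(0,T)\times\R\times\R^d .
\end{equation}
The parameter $\eps>0$ is the Knudsen number, $v=(v_1,v_\perp)$, and the physical case is $d=3$. Two spheres with relative velocity $g=v-v_*$ and impact direction $n\in\mathbb S^{d-1}$ leave a collision with the velocities
\begin{equation}\label{rule}
v'=v-\tfrac{1+r}{2}(g\cdot n)n,\qquad v_*'=v_*+\tfrac{1+r}{2}(g\cdot n)n,
\end{equation}
where $r\in[0,1)$ is the restitution coefficient. Write $[\varphi]=\varphi(v')+\varphi(v_*')-\varphi(v)-\varphi(v_*)$, and let $\langle\cdot\rangle$ be the average over $n$ for the probability density proportional to $|g\cdot n|$. With $f_*=f(t,x,v_*)$, the hard-sphere operator is given by
\begin{equation}\label{Q}
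\int Q(f,f)\varphi\,dv=\frac12\iint |g|\,\langle[\varphi]\rangle\, ff_*\,dv\,dv_* .
\end{equation}
Collisions conserve mass and momentum, satisfy $|v'-v_*'|\le|g|$, and dissipate energy:
\begin{equation}\label{kappa}
[\,|v|^2\,]=-\tfrac{1-r^2}{2}(g\cdot n)^2,\qquad \langle[\,|v|^2\,]\rangle=-\kappa|g|^2,\qquad \kappa:=\frac{1-r^2}{d+1}.
\end{equation}
We refer to \cite{Vil} for background. As $\eps\to0$ the gas cools instantly, and its density and velocity are expected to solve the pressureless system
\begin{equation}\label{P}
\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho u)+\partial_x(\rho u^2)=0 .
\end{equation}
Solutions of \eqref{P} concentrate mass in finite time and are not unique afterwards. Simulations and continuum arguments suggest that granular gases select the \emph{sticky} solution, in which colliding masses merge \cite{BCDR,MP}. This is not a consequence of local cooling alone, since a cold cluster could still rebound as a whole.

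Formal hydrodynamic limits in one dimension go back to \cite{BCGP}. Alonso, Lods and Tristani \cite{ALT} treated nearly elastic spheres close to equilibrium and obtained an incompressible system. The closest result to ours is due to Jabin and Rey \cite{JR}, for $d=1$. Assuming bounds on all velocity moments and on an $L^p$ norm of the data, they proved that limit points of solutions are monokinetic, solve \eqref{P} and satisfy Oleinik's inequality. They identified the limit as the sticky solution for well-prepared data with Lipschitz velocity. Their proof uses that, for $d=1$, collisions decrease $\int\varphi(v_1)f\,dv$ for every convex $\varphi$. This is false for $d\ge2$: two opposite transverse beams have $v_1=0$, and their collisions create longitudinal motion. As far as we know, the limit beyond the first singularity has remained open for spheres. Our main result determines it for planar flows.

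\begin{theorem}\label{thm:main}
Fix $d\ge1$, $r\in[0,1)$ and $T>0$. Let $f^\eps$ be solutions of \eqref{B} on $[0,T]$, in the sense of Definition \ref{def:sol} below, with a common initial datum $f_0$. Let $(\rho^*,u^*)$ be the sticky solution of \eqref{P} with the initial density and momentum of $f_0$. Then, as $\eps\to0$,
\[
\sup_{t\le T}W_1\big(\rho^\eps(t),\rho^*(t)\big)=O(\eps^{1/24}),\qquad f^\eps\rightharpoonup\rho^*\,\delta_{v=u^*e_1}.
\]
\end{theorem}

Here $\rho^\eps=\int f^\eps dv$ and $W_1$ is the Wasserstein distance. As in \cite{JR}, the solutions are taken as given: we do not construct global solutions of \eqref{B}. For this reason we also treat the underlying particle system, for which no existence hypothesis is needed (Theorem \ref{thm:part}).

Our approach has features in common with the analysis of the hard-congestion model by Chaudhuri, Mehmood, Perrin and Zatorska \cite{CMPZ}. They write the equations in Aw--Rascle form, with a transported desired velocity and a nonnegative potential $\pi$. They then obtain one-sided bounds by a maximum principle, and pass to the limit by duality, that is, by testing against solutions of the backward transport equation. Equation \eqref{B} has the same structure. In the mass variable $m$, its momentum balance reads $\partial_tu+\partial_mP=0$, where $P=\int(v_1-u)^2f\,dv$. Hence
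\[
w=u+\partial_m\pi,\qquad \pi=\int_0^tP\,ds\ge0,
\]
does not depend on time. The sticky solution is the one for which $\pi$ vanishes outside the congested region. Unlike in \cite{CMPZ}, $\pi$ is not a function of the density, and no one-sided Lipschitz bound on the velocity is available for $\eps>0$. We apply a maximum principle to the potential itself.

The proof has three ingredients.
\begin{itemize}
\item \textbf{Dual variables.} For a target point $(T,a)$ we use $z=(x-a)e_1+(T-t)v$. Its first component solves the backward free transport equation and is a collision invariant. The spatial primitive $S$ of $\int z_1f\,dv$ decreases along the mean flow at the rate $(T-t)P$.
\item \textbf{A maximum principle for $S$.} We test \eqref{B} with $G(S)|z|^2$, where $G$ vanishes above the initial minimum of $S$. The terms containing $G'$ have a good sign, up to errors paid for by the energy dissipation. A truncation of $z_1$ removes the need for higher moments.
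\item \textbf{Identification of the limit.} The minimum of $S$ at time $0$ encodes the sticky solution, and its minimum at time $T$ encodes the true density. Comparing the two gives the rate.
\end{itemize}
Weights such as $|z|^2$ are classical in kinetic dispersion estimates \cite{Per}. Our functional is also a nonlinear relative of the interaction functionals of Bony \cite{Bon}, Cercignani \cite{Cer} and Jabin and Rey \cite{JR}. We have not seen the weight $G(S)$ used for this purpose before.

\subsection{Sticky solutions}

Let $\rho_0$ be a probability measure with finite second moment and let $u_0\in L^2(\rho_0)$. Denote by $X_0$ the quantile function of $\rho_0$, and put $U_0=u_0\circ X_0$. Let $X^*(t,\cdot)$ be the derivative of the convex envelope of
\[
[0,1]\ni m\mapsto\int_0^m(X_0+tU_0),
\]
and let $\rho^*(t)$ be the image of Lebesgue measure on $(0,1)$ under $X^*(t,\cdot)$. We use the following known result; see also \cite{ERS,BG}.

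\begin{theorem}[Natile and Savar\'e \cite{NS}]\label{thm:NS}
There is a velocity $u^*$, with $\int (u^*)^2d\rho^*(t)\le\int u_0^2\,d\rho_0$, such that $(\rho^*,u^*)$ solves \eqref{P} in distributions with data $(\rho_0,u_0)$ and satisfies Oleinik's condition $u^*(t,x)-u^*(t,y)\le(x-y)/t$ for $\rho^*(t)$-almost all $x\ge y$. If $\rho_0$ is finitely supported, this solution is the motion of sticky particles.
\end{theorem}

For bounded velocities, the sticky solution is the one studied in the duality framework of Bouchut and James \cite{BJ}, which \cite{CMPZ} adapts to congestion. We compare densities through the potentials
\[
\Theta(t,a)=\int(a-x)_+\,\rho(t,dx),\qquad \Theta^*(t,a)=\int(a-x)_+\,\rho^*(t,dx).
\]
Since $\Theta^*(t,a)=\max_m\int_0^m(a-X^*)$, and a function has the same minimum as its convex envelope,
\begin{equation}\label{HL}
\Theta^*(t,a)=\sup_{x\in[-\infty,\infty]}\int_{\{y\le x\}}\big(a-y-tu_0(y)\big)\,\rho_0(dy).
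\end{equation}

\subsection{Main results}

\begin{definition}[Solutions]\label{def:sol}
A solution of \eqref{B} on $[0,T]$ is a nonnegative distributional solution $f$ of total mass one such that
\begin{enumerate}[label=(\roman*)]
\item $(1+|x|+|v|)^3f\in C([0,T];L^1(\R\times\R^d))$,
\item $\int(1+|v|)^3f\,dv\in L^2((0,T)\times\R)$,
\item $f(t,x,v_1,v_\perp)=f(t,x,v_1,-v_\perp)$.
\end{enumerate}
\end{definition}

Conditions (i) and (ii) only give a meaning to the local energy balance, and no bound uniform in $\eps$ is assumed. Condition (iii) is a symmetry of the equation and expresses that the mean flow is along the $x$-axis. We set
\[
\rho_0=\int f_0\,dv,\qquad \rho_0u_0=\int v_1f_0\,dv,\qquad E_0=\iint|v|^2f_0,\qquad K=1+\int x^2\rho_0+T^2E_0 .
\]
Throughout, $C$ denotes a constant depending only on $K$. The following statement contains Theorem \ref{thm:main}, and also allows $r$ to approach $1$.

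\begin{theorem}[Limit of the Boltzmann equation]\label{thm:kin}
Let $f$ be a solution on $[0,T]$, and suppose that $\beta:=\eps/\kappa^2\le1$. For all $t\le T$ and $a\in\R$,
\begin{equation}\label{est}
0\le\Theta(t,a)-\Theta^*(t,a)\le C(1+|a|)\,\beta^{1/6},\qquad W_1\big(\rho(t),\rho^*(t)\big)\le C\beta^{1/24}.
\end{equation}
Along any sequence of solutions with the same datum $f_0$ and with $\beta\to0$,
\[
f\,dt\,dx\,dv\rightharpoonup dt\,\rho^*(t,dx)\,\delta_{u^*(t,x)e_1}(dv)
\]
narrowly on $[0,T]\times\R\times\R^d$, and $\int v_1^2f\,dv\to\rho^*(u^*)^2$ in distributions.
\end{theorem}

\begin{remark}
The datum need not be close to monokinetic, and $u_0$ need not be bounded or continuous. Only the second moments of $f_0$ enter the constants. In these respects, and because it gives a rate, the theorem improves on \cite{JR} even for $d=1$.
\end{remark}

We next describe the particle system. It is of Kac type, in the spirit of \cite{CP}.

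\begin{definition}[Particle system]\label{def:part}
Take $N\ge2$ particles of mass $1/N$, with ordered and initially distinct positions $x^i\in\R$ and with velocities $v^i\in\R^d$. They move by $\dot x^i=v_1^i$ until an \emph{encounter}, that is, until $x^k=x^{k+1}$ and $v_1^k>v_1^{k+1}$ for some $k$. The leftmost such pair is then updated as follows.
\begin{enumerate}[label=(\alph*)]
\item The vectors $v_\perp^k$ and $v_\perp^{k+1}$ are multiplied by independent uniform signs.
\item With $g=v^k-v^{k+1}$, the pair collides by \eqref{rule} with probability
\[
p=\min\Big\{\frac12,\ \frac{|g|}{N\eps\,g_1}\Big\},
\]
where $n$ has density proportional to $|g\cdot n|$. Otherwise the velocities are unchanged.
\item The pair is relabelled so that $v_1^k\le v_1^{k+1}$.
\end{enumerate}
\end{definition}

Step (a) is the counterpart of condition (iii). A pair meets at the rate $|g_1|\delta(x-x_*)$, so that (b) formally gives \eqref{B} as $N\to\infty$. We define $\rho^N$, $\Theta^N$, $E_0$ and $K$ from the empirical measure. We write $\rho^{*,N}$ and $\Theta^{*,N}$ for the sticky solution with initial positions $x^i(0)$ and velocities $v_1^i(0)$, and we put $\eps_N=\eps+2/N$.

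\begin{theorem}[Limit of the particle system]\label{thm:part}
For all deterministic initial data, the system is almost surely defined for all times. If $\beta_N:=\eps_N/\kappa^2\le1$, then
\[
\sup_{t\le T}\E\,W_1\big(\rho^N(t),\rho^{*,N}(t)\big)\le C\beta_N^{1/24}.
\]
Suppose instead that the initial states are independent samples of a probability density $f_0$ with finite second moments, and that $r$ is fixed. Then, for every $t$, $W_1(\rho^N(t),\rho^*(t))\to0$ in probability as $N\to\infty$ and $\eps\to0$, with no relation between $N$ and $\eps$.
\end{theorem}

\subsection{Outline of the paper}
Section \ref{sec:fixed} collects the facts that hold for fixed $\eps$. Section \ref{sec:unif} proves the two one-sided bounds on $\Theta-\Theta^*$. Section \ref{sec:limit} deduces the theorems, and Section \ref{sec:final} discusses the hypotheses.

\section{The dynamics for fixed \texorpdfstring{$\eps$}{epsilon}}\label{sec:fixed}

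Fix $a\in\R$ and write
\[
\tau=T-t,\qquad z=(x-a)e_1+\tau v,\qquad H=3(K+a^2).
\]
Then
\begin{equation}\label{dual}
(\partial_t+v_1\partial_x)z_1=0,\qquad (\partial_t+v_1\partial_x)|z|^2=-2\tau|v_\perp|^2,\qquad [\,|z|^2\,]=\tau^2[\,|v|^2\,]\le0 .
\end{equation}

\subsection{Energy estimates}

By (ii), the gain and loss parts of $Q$ are integrable against $1+|v|^2$. A cut-off in $v$ therefore allows us to take moments of \eqref{B} against functions of at most quadratic growth. By (i), the resulting balance laws may be integrated in $x$. From \eqref{kappa} and \eqref{dual} we obtain the following.

\begin{lemma}\label{lem:energy}
Every solution satisfies $\iint|v|^2f(t)\le E_0$ and $\iint|z|^2f(t)\le H$ on $[0,T]$, and
\begin{equation}\label{D}
\D:=\int_0^T\!\!\int_\R\iint|g|^3ff_*\,dv\,dv_*\,dx\,dt\le\frac{2\eps E_0}{\kappa}.
\end{equation}
\end{lemma}

Taking $a=0$ and varying the final time gives $\int x^2\rho(t)\le3K$. The same bound holds for $\rho^*(t)$.

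\subsection{Global existence for the particle system}

\begin{lemma}\label{lem:part}
The total number of encounters has finite expectation. Moreover, $\frac1N\sum_i|z^i|^2\le H$ on $[0,T]$, and
\begin{equation}\label{DN}
\E\sum p|g|^2\le\frac{NE_0}{\kappa},\qquad \E\sum|g|^2\le\frac{N^2\eps_NE_0}{\kappa},
\end{equation}
where these two sums run over all encounters and $g$ is evaluated after step \textup{(a)}.
\end{lemma}

\begin{proof}
An encounter without collision decreases by one the number of pairs $i<j$ with $v_1^i>v_1^j$. Thus $N^2$ such encounters cannot occur in a row. Each encounter is without collision with conditional probability at least $1/2$. The number of encounters therefore has a geometric tail.

The bound on $z$ follows from \eqref{dual}. Given the past and the signs, the expected loss of $\frac1N\sum|v^i|^2$ at an encounter is $\kappa p|g|^2/N$, which gives the first inequality in \eqref{DN}. The second follows because $p\ge\min\{1/2,1/(N\eps)\}\ge1/(N\eps_N)$.
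\end{proof}

\section{Uniform estimates}\label{sec:unif}

We estimate the potentials at the point $(T,a)$. Earlier times are covered by decreasing $T$, which does not increase $K$.

\subsection{The lower bound for the potential}

This bound uses only the sign of the pressure.

\begin{lemma}\label{lem:lower}
We have $\Theta(T,a)\ge\Theta^*(T,a)$ and, almost surely, $\Theta^N(T,a)\ge\Theta^{*,N}(T,a)$.
\end{lemma}

\begin{proof}
Fix $x_0\in\R$ and put $c=(a-x_0)/T$. Let $\phi$ be a mollification of $y\mapsto(x_0-y)_+$, and set $k(t)=\int\phi(x-ct)\rho(t,x)\,dx$. By conservation of mass and momentum,
\[
k'=\iint\phi'(x-ct)(v_1-c)f,\qquad k''=\iint\phi''(x-ct)(v_1-c)^2f\ge0 .
\]
Hence $k(T)\ge k(0)+Tk'(0)$. Removing the mollification gives
\[
\Theta(T,a)\ge\int_{-\infty}^{x_0}(a-y-Tu_0)\rho_0\,dy,
\]
and \eqref{HL} yields the first claim.

At an encounter, the first velocity component of the left particle passes from above the mean of the pair to at most that mean. Each sum $\sum_{i\le k}v_1^i$ is therefore nonincreasing in time. Consequently
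\[
\Theta^N(T,a)\ge\frac1N\sum_{i\le k}\big(a-x^i(T)\big)\ge\frac1N\sum_{i\le k}\big(a-x^i(0)-Tv_1^i(0)\big)
\]
for every $k$, and \eqref{HL} applies again.
\end{proof}

\subsection{The truncation and the weight}

For $A>0$, to be chosen later, let
\[
\chi(s)=\frac{s}{1+|s|/A}.
\]
This function is odd and increasing, and
\begin{equation}\label{chi}
|\chi(s)|\le\min\{A,|s|\},\qquad |\chi''|\le 2/A,\qquad |s-\chi(s)|\le s^2/A .
\end{equation}
For two particles at the same position we abbreviate
\[
\chi=\chi(z_1),\qquad \chi_*=\chi(z_{*1}),\qquad \Xi=g_1^2+|v_\perp|^2+|v_{*\perp}|^2 .
\]
The first inequality below is the sign on which the whole argument rests.

\begin{lemma}\label{lem:pair}
If $g_1\ge0$, then
\begin{equation}\label{pair}
\chi|z_*|^2-\chi_*|z|^2\le A\tau^2\,\Xi .
\end{equation}
Moreover, in every collision,
\begin{equation}\label{jump}
\big|[\chi(z_1)]\big|\le\tau^2|g|^2/A .
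\end{equation}
\end{lemma}

\begin{proof}
We have $z_1-z_{*1}=\tau g_1\ge0$. The transverse components contribute at most $A\tau^2(|v_\perp|^2+|v_{*\perp}|^2)$ to the left side of \eqref{pair}. The remaining part is
\[
\chi z_{*1}^2-\chi_*z_1^2=\chi\chi_*\big(\psi(z_{*1})-\psi(z_1)\big),\qquad \psi(s)=s\,(1+|s|/A).
\]
Since $\psi$ is increasing, this is nonpositive when $z_1z_{*1}\ge0$. When $z_1z_{*1}<0$, it is at most $A(z_1^2+z_{*1}^2)\le A(z_1-z_{*1})^2$. This proves \eqref{pair}.

The mean $\bar z=(z_1+z_{*1})/2$ is conserved in a collision. By \eqref{chi},
\[
|\chi+\chi_*-2\chi(\bar z)|\le\tau^2|g|^2/(2A),
\]
and the same holds after the collision because $|v'-v_*'|\le|g|$. Adding the two bounds gives \eqref{jump}.
\end{proof}

Define the truncated potential and the reference level by
\[
S(t,x)=\int_{-\infty}^x\!\int\chi(z_1)f(t,y,v)\,dv\,dy,\qquad \ell=-\Theta^*(T,a)-\frac HA\le0,
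\]
where $z$ is evaluated at $(t,y,v)$. By \eqref{HL}, \eqref{chi} and Lemma \ref{lem:energy},
\begin{equation}\label{init}
S(0,x)\ge\ell\qquad\text{for all }x .
\end{equation}
For $\delta>0$, also to be chosen later, fix a bounded $C^2$ function $G\ge0$ with
\begin{equation}\label{G}
-1\le G'\le0,\qquad G=0\ \text{ on }[\ell,\infty),\qquad G\ge\delta\ \text{ on }(-\infty,\ell-2\delta].
\end{equation}
The weighted energy is
\[
\F(t)=\iint G(S(t,x))\,|z|^2f(t,x,v)\,dv\,dx .
\]
By \eqref{init}, $\F(0)=0$.

\subsection{The weighted energy for the Boltzmann equation}

\begin{proposition}\label{prop:kin}
Every solution satisfies
\[
\F(T)\le\frac{T^2E_0}{\kappa}\Big(A\eps+\frac HA\Big).
\]
\end{proposition}

\begin{proof}
Let $j_\sigma$ be an even mollifier supported in $[-\sigma,\sigma]$, with $\sigma\le1$, and put $f_\sigma=j_\sigma*_xf$. Introduce
\begin{align*}
\mathcal R&=\int\chi f_\sigma\,dv,& \mathcal I&=\int v_1\chi f_\sigma\,dv,\\
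\mathcal E&=\int|z|^2f_\sigma\,dv,& \mathcal J&=\int v_1|z|^2f_\sigma\,dv .
\end{align*}
By (i), these belong to $C([0,T];W^{1,1}(\R))$. Take moments of the mollified equation. For each fixed $x$, \eqref{dual} and \eqref{jump} hold for all colliding velocities, so that
\begin{equation}\label{bal}
\partial_t\mathcal R+\partial_x\mathcal I=b,\qquad \partial_t\mathcal E+\partial_x\mathcal J=-\mathcal N .
\end{equation}
Here $0\le\mathcal N\in L^1((0,T)\times\R)$, and
\[
|b|\le\frac{\tau^2}{2A\eps}\,j_\sigma*\iint|g|^3ff_*\,dv\,dv_*,\qquad\text{hence}\qquad \|b\|_{L^1}\le\frac{T^2\D}{2A\eps}.
\]
In particular $\int\mathcal E(t)\,dx\le\int\mathcal E(0)\,dx\le H$.

Let $S_\sigma=\int_{-\infty}^x\mathcal R$ and $\F_\sigma=\int G(S_\sigma)\mathcal E\,dx$. By \eqref{bal}, $\partial_tS_\sigma=-\mathcal I+\int_{-\infty}^xb$ belongs to $L^1(0,T;L^\infty)$, and $\partial_t\mathcal E$ belongs to $L^1(0,T;L^1)$. We may thus differentiate $\F_\sigma$ and integrate by parts:
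\begin{equation}\label{dF}
\F_\sigma'=\int G'(S_\sigma)\big(\mathcal R\mathcal J-\mathcal I\mathcal E\big)\,dx
+\int G'(S_\sigma)\,\mathcal E\Big(\int_{-\infty}^xb\Big)dx-\int G(S_\sigma)\,\mathcal N\,dx .
\end{equation}
The last term is nonpositive, and the second is at most $H\|b(t)\|_{L^1}$. For the first, exchanging $v$ and $v_*$ gives
\[
\mathcal R\mathcal J-\mathcal I\mathcal E=\iint g_1\chi_*|z|^2f_\sigma f_{\sigma*}
=-\frac12\iint g_1\big(\chi|z_*|^2-\chi_*|z|^2\big)f_\sigma f_{\sigma*}.
\]
The last integrand is symmetric in $(v,v_*)$. By \eqref{pair} and $-1\le G'\le0$,
\[
G'(S_\sigma)\big(\mathcal R\mathcal J-\mathcal I\mathcal E\big)\le\frac{AT^2}{2}\iint|g_1|\,\Xi\,f_\sigma f_{\sigma*}.
\]
Now $\Xi=|g|^2+2v_\perp\cdot v_{*\perp}$, and the cross term integrates to zero by (iii). Thus
\begin{equation}\label{even}
\iint|g_1|\,\Xi\,f_\sigma f_{\sigma*}=\iint|g_1|\,|g|^2f_\sigma f_{\sigma*}\le\iint|g|^3f_\sigma f_{\sigma*}.
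\end{equation}
Integrating \eqref{dF} in time, we arrive at
\[
\F_\sigma(T)\le\F_\sigma(0)+\frac{AT^2}{2}\int_0^T\!\!\int_\R\iint|g|^3f_\sigma f_{\sigma*}+\frac{HT^2\D}{2A\eps}.
\]

Let $\sigma\to0$. By (i), $S_\sigma(t,\cdot)\to S(t,\cdot)$ uniformly and $\F_\sigma(t)\to\F(t)$ for each $t$. By (ii), $(1+|v|)^3f_\sigma\to(1+|v|)^3f$ in $L^2_{t,x}(L^1_v)$, so the remaining integral tends to $\D$. The claim follows from $\F(0)=0$ and \eqref{D}.
\end{proof}

\subsection{The weighted energy for the particle system}

We now work in the mass variable. Let $h=1/N$, let $z(t,m)=z^i(t)$ for $m\in((i-1)h,ih]$, and put
\[
S^N(t,m)=\int_0^m\chi(z_1),\qquad \F^N(t)=\int_0^1G(S^N)\,|z|^2\,dm .
\]
The level $\ell$ is defined with $\Theta^{*,N}$ in place of $\Theta^*$. As in \eqref{init}, $S^N(0,\cdot)\ge\ell$, so $\F^N(0)=0$.

\begin{proposition}\label{prop:part}
The particle system satisfies
\[
\E\,\F^N(T)\le\frac{T^2E_0}{\kappa}\Big(\frac32A\eps_N+\frac HA\Big).
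\]
\end{proposition}

\begin{proof}
Between encounters, $S^N$ is constant and $\F^N$ does not increase, by \eqref{dual}. Step (a) changes neither of them.

Consider an encounter of the particles $k$ and $k+1$, with dual variables $z$ and $z_*$, and let $s=S^N(t,(k-1)h)$. The contribution of the pair to $\F^N$ is
\[
I(z,z_*)=|z|^2\int_0^hG(s+m\chi)\,dm+|z_*|^2\int_0^hG(s+h\chi+m\chi_*)\,dm .
\]
We compare it with the symmetric expression
\[
J(z,z_*)=\big(|z|^2+|z_*|^2\big)\int_0^hG(s+m\chi+m\chi_*)\,dm .
\]
The fundamental theorem of calculus, applied to the coefficients of $|z|^2$ and $|z_*|^2$, gives
\begin{equation}\label{IJ}
J-I=\omega\,\big(\chi|z_*|^2-\chi_*|z|^2\big),\qquad
\omega=-\iint_{0<m'<m<h}G'(s+m\chi+m'\chi_*)\,dm'\,dm\in\Big[0,\frac{h^2}2\Big].
\end{equation}
We split the jump of $\F^N$ into three parts.

\emph{First,} replace $I$ by $J$. Since $g_1>0$, \eqref{pair} and \eqref{IJ} bound the increase by $\frac12h^2AT^2\,\Xi$.

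\emph{Second,} perform the collision, if there is one. The sum $|z|^2+|z_*|^2$ does not increase. The argument of $G$ changes by at most $h|[\chi(z_1)]|$, both in $J$ and for the particles to the right of the pair. Since $|G'|\le1$ and $h\sum_i|z^i|^2\le H$, \eqref{jump} bounds the increase by $hHT^2|g|^2/A$.

\emph{Third,} replace $J$ by $I$ for the outgoing pair, ordered as in step (c). The particle on the right now has the larger first component. Applying \eqref{pair} with the two roles exchanged, we see that the increase is at most $\frac12h^2AT^2\,\Xi'$, where $\Xi'$ is the outgoing value of $\Xi$. The quantity
\[
\tfrac12g_1^2+|v_\perp|^2+|v_{*\perp}|^2=|v|^2+|v_*|^2-\tfrac12(v_1+v_{*1})^2
\]
does not increase in a collision, so $\Xi'\le2\Xi$.

Finally, $\Xi$ is the average of $|g|^2$ over the signs in step (a). Summing the conditional expectations over the encounters up to time $T$ gives
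\[
\E\,\F^N(T)\le\frac32h^2AT^2\,\E\sum|g|^2+\frac{hHT^2}{A}\,\E\sum p|g|^2 .
\]
We conclude with \eqref{DN}.
\end{proof}

\subsection{The upper bound for the potential}

\begin{proposition}\label{prop:upper}
Every solution satisfies
\begin{equation}\label{upper}
\Theta(T,a)-\Theta^*(T,a)\le2\sqrt{\eps H}+3\Big(\frac{3K\sqrt{\eps H}}{\kappa}\Big)^{1/3}.
\end{equation}
The same bound, with $\eps_N$ in place of $\eps$, holds for $\E\,\Theta^N(T,a)-\Theta^{*,N}(T,a)$.
\end{proposition}

\begin{proof}
Let $X$ be the quantile function of $\rho(T)$, and put $\Sigma(m)=\int_0^m\chi(X-a)$. At time $T$ we have $z=(x-a)e_1$. Since $\rho(T)$ has no atoms,
\begin{equation}\label{FT}
\F(T)=\int_0^1G(\Sigma(m))\,(X(m)-a)^2\,dm .
\end{equation}
We have $\Sigma(0)=0\ge\ell$ and $|\Sigma'|\le|X-a|$. By \eqref{chi} and the monotonicity of $X$,
\[
\min\Sigma=-\int_0^1\chi\big((a-X)_+\big)\,dm\le-\Theta(T,a)+\frac HA .
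\]
The variation of $\Sigma$ on the set $\Omega=\{m:\Sigma(m)\le\ell-2\delta\}$ is at least $\ell-2\delta-\min\Sigma$. On this set $G(\Sigma)\ge\delta$. The Cauchy--Schwarz inequality and \eqref{FT} give
\[
\ell-2\delta-\min\Sigma\le\int_\Omega|\Sigma'|\,dm\le\sqrt{\F(T)/\delta}.
\]
Recalling the definition of $\ell$, we obtain
\begin{equation}\label{last}
\Theta(T,a)-\Theta^*(T,a)\le\frac{2H}{A}+2\delta+\sqrt{\F(T)/\delta}.
\end{equation}
Choose $A=\sqrt{H/\eps}$ and $\delta^3=3K\sqrt{\eps H}/\kappa$. Proposition \ref{prop:kin} gives $\F(T)\le\delta^3$, and \eqref{upper} follows.

For the particle system, \eqref{FT} holds by definition, and hence so does \eqref{last}. We make the same choices with $\eps_N$ in place of $\eps$. Proposition \ref{prop:part} gives $\E\,\F^N(T)\le\delta^3$, and Jensen's inequality completes the proof.
\end{proof}

\section{The limit passage}\label{sec:limit}

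\subsection{Convergence of the density}

Fix $t\le T$ and write $e(a)=\Theta(t,a)-\Theta^*(t,a)$. As $\kappa\le1$ and $\beta\le1$, Lemma \ref{lem:lower} and Proposition \ref{prop:upper} give
\[
0\le e(a)\le C(1+|a|)\beta^{1/6},
\]
which is the first estimate in \eqref{est}.

Let $F$ and $F^*$ be the distribution functions of $\rho(t)$ and $\rho^*(t)$. Then $e'=F-F^*$ and $W_1(\rho(t),\rho^*(t))=\|F-F^*\|_{L^1}$. Let $L\ge1$. Replacing a distribution function by its average over $[a,a+1/L]$ changes it by $1/(2L)$ in $L^1$. The difference of the two averages is $L\,(e(a+1/L)-e(a))$. By the bounds on the second moments, the region $|a|>L$ contributes at most $C/L$ to $\|F-F^*\|_{L^1}$. Therefore
\begin{equation}\label{W1}
W_1\big(\rho(t),\rho^*(t)\big)\le\frac CL+2L\int_{-L}^{L+1}e(a)\,da\le C\Big(\frac1L+L^3\beta^{1/6}\Big).
\end{equation}
The choice $L=\beta^{-1/24}$ gives the second estimate in \eqref{est}.

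\subsection{Convergence of the distribution function}

\begin{proof}[End of the proof of Theorem \ref{thm:kin}]
Consider a sequence of solutions with $\beta\to0$. By Lemma \ref{lem:energy}, the measures $f\,dt\,dx\,dv$ are tight and $|v|$ is uniformly integrable. Let $\mu$ be a narrow limit point. By \eqref{est}, its $(t,x)$-marginal is $dt\,\rho^*(t,dx)$.

Conservation of mass and momentum give, in distributions,
\[
\partial_t\partial_a\Theta=-\int v_1f(t,a,v)\,dv,\qquad \partial_t^2\Theta=\int v_1^2f(t,a,v)\,dv .
\]
In the same way, Theorem \ref{thm:NS} gives $\partial_t\partial_a\Theta^*=-\rho^*u^*$ and $\partial_t^2\Theta^*=\rho^*(u^*)^2$. Since $\Theta\to\Theta^*$ locally uniformly,
\[
\int v_1f\,dv\to\rho^*u^*,\qquad \int v_1^2f\,dv\to\rho^*(u^*)^2
\]
in distributions. Disintegrate $\mu$ with respect to $(t,x)$. The conditional mean of $v_1$ is $u^*$. By lower semicontinuity, its conditional second moment is at most $(u^*)^2$. Hence $v_1=u^*(t,x)$ holds $\mu$-almost everywhere.

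It remains to treat $v_\perp$. By (iii) and Jensen's inequality,
\[
\int|g|^3f_*\,dv_*\ge\rho\,|v_\perp|^3,\qquad\text{so that}\qquad \int_0^T\!\!\int_\R\rho\int|v_\perp|^3f\,dv\,dx\,dt\le\D .
\]
For $L,\zeta>0$, we separate the sets $\{\rho\le\zeta\}$ and $\{\rho>\zeta\}$ to find
\[
\int_0^T\!\!\int_{-L}^{L}\int\min\{1,|v_\perp|^3\}\,f\,dv\,dx\,dt\le2LT\zeta+\frac{\D}{\zeta}.
\]
By \eqref{D}, $\D\le2E_0\beta\to0$. Letting $\zeta\to0$ afterwards shows that $v_\perp=0$ holds $\mu$-almost everywhere. Thus $\mu=dt\,\rho^*(t,dx)\,\delta_{u^*e_1}(dv)$, and the whole sequence converges.
\end{proof}

\subsection{Convergence of the particle system}

\begin{proof}[Proof of Theorem \ref{thm:part}]
Global existence is part of Lemma \ref{lem:part}. The first inequality in \eqref{W1} holds for every realisation, with $e=\Theta^N-\Theta^{*,N}\ge0$. Taking expectations and using Proposition \ref{prop:upper} gives the stated rate.

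Now suppose that the initial states are sampled from $f_0$. The positions are almost surely distinct, and the constants $K$ of the samples converge almost surely. Conditioning on the sample, we deduce that $W_1(\rho^N(t),\rho^{*,N}(t))\to0$ in probability.

Apply the uniform law of large numbers to the functions $\mathbf 1_{\{y\le x\}}(a-y-tv_1)$, indexed by $x$, which have an integrable envelope. By \eqref{HL}, almost surely $\Theta^{*,N}(t,a)\to\Theta^*(t,a)$ for all rational $a$. These functions are convex in $a$, so their derivatives converge almost everywhere. Together with the bound on second moments, this yields $W_1(\rho^{*,N}(t),\rho^*(t))\to0$ almost surely.
\end{proof}

\section{Final discussion}\label{sec:final}

\subsection{The collision law}
The proof of Theorem \ref{thm:kin} uses three properties of collisions: momentum is conserved, energy never increases, and the mean energy loss is at least $\kappa|g|^2$. The theorem therefore remains true if the restitution coefficient depends on the impact velocity and stays below some $r_0<1$, with $\kappa$ computed from $r_0$.

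\subsection{What remains open}
We have not proved that solutions in the class of Definition \ref{def:sol} exist globally for large data; for data near vacuum, see \cite{Alo}. Theorem \ref{thm:kin} holds on any interval of existence, whereas Theorem \ref{thm:part} has no such restriction.

In the estimate of the density, the symmetry (iii) enters only through \eqref{even}. Without it, a cluster may carry a transverse shear, whose energy is not controlled by the dissipation and can be converted into heat. We do not know whether the limit is then sticky.

Finally, our estimates require $\eps\ll(1-r)^2$, while the formal condition for instantaneous cooling is $\eps\ll1-r$. The intermediate range is not covered, and we do not expect the exponent $1/24$ to be optimal.

\begin{thebibliography}{99}

\bibitem{Alo} R. J. Alonso, Existence of global solutions to the Cauchy problem for the inelastic Boltzmann equation with near-vacuum data, \emph{Indiana Univ. Math. J.} 58 (2009).

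\bibitem{ALT} R. J. Alonso, B. Lods and I. Tristani, Fluid dynamic limit of Boltzmann equation for granular hard-spheres in a nearly elastic regime, arXiv:2008.05173.

\bibitem{BCDR} E. Ben-Naim, S. Y. Chen, G. D. Doolen and S. Redner, Shock-like dynamics of inelastic gases, \emph{Phys. Rev. Lett.} 83 (1999); arXiv:cond-mat/9909354.

\bibitem{BCGP} D. Benedetto, E. Caglioti, F. Golse and M. Pulvirenti, A hydrodynamic model arising in the context of granular media, \emph{Comput. Math. Appl.} 38 (1999).

\bibitem{Bon} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace, \emph{Journ\'ees \'Equations aux D\'eriv\'ees Partielles} (1987).

\bibitem{BJ} F. Bouchut and F. James, Duality solutions for pressureless gases, monotone scalar conservation laws, and uniqueness, \emph{Comm. Partial Differential Equations} 24 (1999).

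\bibitem{BG} Y. Brenier and E. Grenier, Sticky particles and scalar conservation laws, \emph{SIAM J. Numer. Anal.} 35 (1998).

\bibitem{CP} S. Caprino and M. Pulvirenti, A cluster expansion approach to a one-dimensional Boltzmann equation: a validity result, \emph{Comm. Math. Phys.} 166 (1995).

\bibitem{Cer} C. Cercignani, Weak solutions of the Boltzmann equation and energy conservation, \emph{Appl. Math. Lett.} 8 (1995).

\bibitem{CMPZ} N. Chaudhuri, M. A. Mehmood, C. Perrin and E. Zatorska, Duality solutions to the hard-congestion model for the dissipative Aw-Rascle system, arXiv preprint, February 2024.

\bibitem{ERS} W. E, Yu. G. Rykov and Ya. G. Sinai, Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics, \emph{Comm. Math. Phys.} 177 (1996).

\bibitem{JR} P.-E. Jabin and T. Rey, Hydrodynamic limit of granular gases to pressureless Euler in dimension 1, \emph{Quart. Appl. Math.} 75 (2017); arXiv:1602.09103.

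\bibitem{MP} B. Meerson and A. Puglisi, Towards a continuum theory of clustering in a freely cooling inelastic gas, \emph{Europhys. Lett.} 70 (2005).

\bibitem{NS} L. Natile and G. Savar\'e, A Wasserstein approach to the one-dimensional sticky particle system, \emph{SIAM J. Math. Anal.} 41 (2009).

\bibitem{Per} B. Perthame, Time decay, propagation of low moments and dispersive effects for kinetic equations, \emph{Comm. Partial Differential Equations} 21 (1996).

\bibitem{Vil} C. Villani, Mathematics of granular materials, \emph{J. Stat. Phys.} 124 (2006).

\end{thebibliography}
\end{document}
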